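\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\wfd}{wfd}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mod}{\mathrm{mod}}
\newcommand{\wl}{w\cdot\lambda}
\newcommand{\vl}{v\cdot\lambda}
\newcommand{\xl}{x\cdot\lambda}
\newcommand{\xsl}{xs\cdot\lambda}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The good filtration dimension of Weyl modules]
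{A short proof of Parker's theorem on the good filtration dimension of Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$. Parker proved that the Weyl filtration dimension of an induced module with regular highest weight is the length of the alcove containing that weight. We give a short proof. Repeated wall-crossing produces a Weyl resolution of the right length whose last term is simple, and it is enough to observe that its last map does not split. The same observation gives the top $\Ext$ group between an induced module and a Weyl module, and hence between two simple modules. The root system need not be irreducible, and the argument also works in category $\OO$.
\end{abstract}
\maketitle

\section*{Introduction}

This paper is concerned with the Weyl filtration dimension $\wfd(M)$ of a module $M$ for a reductive group $G$, that is, the least length of a resolution of $M$ by modules with a Weyl filtration. This invariant and its dual, the good filtration dimension, are due to Friedlander and Parshall~\cite{fripar}. The main result of Parker's paper~\cite{parker}, theorem 4.2, is that
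$$\wfd\bigl(\nabla(\wl)\bigr)=l(w)$$
when the root system is irreducible, $\lambda$ lies in the fundamental alcove, and $w$ is an element of the affine Weyl group with $\wl$ dominant.

We know of two earlier routes to this formula. Parker argues by induction on $l(w)$, crossing one wall at a time. The induction needs the induced module on the wall to have strictly smaller Weyl filtration dimension than the one below the wall, and most of the work lies in this estimate. Indecomposable tilting modules and the strong linkage principle are used to bound $\wfd$ by lengths of chains of weights. These lengths are identified with $l(w)$ in a regular orbit, and then compared with those in a singular orbit, which is where irreducibility is used. A second induction, with its own initial cases, gives the top $\Ext$ group between an induced module and a Weyl module. The formula can also be read off from Gruber's description of the minimal tilting complex of a Weyl module (\cite{gruber}, proposition 2.4). That description rests on the equivalence between the derived category and the homotopy category of tilting modules, on the uniqueness of minimal complexes, and on bounds for the summands which can cancel in a mapping cone.

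We also use mapping cones, but we cancel nothing. Put $L=L(\lambda)$, let $w=s_1\cdots s_a$ be a reduced expression and let $\Theta_s$ denote wall-crossing. Iterated cones give a resolution
$$0\to L\to\bigoplus_{i=1}^a\Theta_{s_i}L\to\cdots\to
\Theta_{s_a}\cdots\Theta_{s_1}L\to\nabla(\wl)\to0.$$
It is usually not minimal, but only its left end matters. None of the maps $L\to\Theta_sL$ splits and $L$ is simple, so the map into their direct sum does not split either. This says that $\Ext^a\bigl(\nabla(\wl),L\bigr)\cong k$, and the formula follows (theorem~\ref{thm:main}). The proof uses no theory of tilting modules, no derived categories, no chains of weights and no estimate for singular weights. Its inputs are the vanishing of $\Ext^{>0}(\Delta,\nabla)$ and textbook properties of translation functors.

The resolution itself is known. The two-term complexes $\mathrm{id}\to\Theta_s$ go back to Rickard~\cite{rickard}, and their products are the Rouquier complexes of~\cite{rouquier}. They are applied to the simple Verma module by Libedinsky and Williamson~\cite{libwil}, section 2.5, and the resolutions for $G$ are in Baine, Fell, Romanov, Sherman and Williamson~\cite{bfrsw}, lemma 5.3. Our contribution is the observation that the last map of this resolution already proves Parker's theorem. We construct the resolution in full below.

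Pairing one such resolution with the dual of another gives Parker's top $\Ext$ group with no further induction (theorem~\ref{thm:ext}). The passage to simple modules (corollary~\ref{cor:simple}) and to Schur algebras (theorem~\ref{thm:schur}) follows the lines of~\cite{parker} and is included for completeness. We do not revisit the results of~\cite{parker} which depend on Ryom-Hansen's appendix. Our proof covers two cases that the original one does not: reducible root systems, where Parker expected the theorem to hold, and category $\OO$ (section~\ref{sect:O}).

\section{Preliminaries}\label{sect:prelim}

Our general reference is~\cite{jantz}, and our notation is close to that of~\cite{parker}. Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. Let $X$ be its weight lattice with the dominance order $\le$, let $X^+$ be the set of dominant weights, and let $\rho$ be half the sum of the set $R^+$ of positive roots. As in~\cite{parker} we suppose that the derived group of $G$ is simply connected (but see remark~\ref{rem:cover}). We do not suppose that the root system is irreducible.

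Modules are rational and, except in injective resolutions, finite dimensional. For $\nu\in X^+$ the induced module $\nabla(\nu)$ has simple socle $L(\nu)$, and $\End\nabla(\nu)=k$ (\cite{jantz}, II, 2.8). The contravariant duality $^\circ$ fixes each $L(\nu)$ and takes $\nabla(\nu)$ to the Weyl module $\Delta(\nu)$.

The affine Weyl group $W_p$ acts on $X\otimes\R$ by the dot action. It is generated by the reflections in the hyperplanes $\langle\nu+\rho,\beta^\vee\rangle=mp$, where $\beta\in R^+$ and $m\in\Z$. The reflections in the walls of the fundamental alcove
$$C=\{\nu\mid 0<\langle\nu+\rho,\beta^\vee\rangle<p\ \text{ for all }\beta\in R^+\}$$
form a set $\Sigma$ of Coxeter generators. The length $l(w)$ is the number of hyperplanes separating $w\cdot C$ from $C$.

A weight is \emph{regular} if it lies on none of the hyperplanes. Such weights exist exactly when $p\ge h$, the largest Coxeter number of a component of the root system, and we assume this. Fix $\lambda\in C\cap X$ and put
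$$W^+=\{w\in W_p\mid\wl\in X^+\},\qquad L=L(\lambda).$$
Thus $w\in W^+$ if and only if $w\cdot C$ lies in the dominant chamber, where $\langle\nu+\rho,\beta^\vee\rangle>0$ for all $\beta\in R^+$. As $\lambda$ varies, the weights $\wl$ with $w\in W^+$ are all the regular dominant weights. We have $L=\nabla(\lambda)\cong\Delta(\lambda)$ by~\cite{jantz}, II, 5.6.

\begin{lem}\label{lem:descent}
Every $w\ne1$ in $W^+$ can be written as $xs$ with $x\in W^+$, $s\in\Sigma$, $l(x)=l(w)-1$ and $\xl<\wl$.
\end{lem}
\begin{proof}
Choose $s\in\Sigma$ such that $x=ws$ is shorter than $w$. The only hyperplane between $x\cdot C$ and $w\cdot C$, say $\langle\nu+\rho,\beta^\vee\rangle=mp$, then separates $w\cdot C$ from $C$. Both of these alcoves are dominant, so $m>0$ and $w\cdot C$ lies on the upper side. Hence $x\cdot C$ is dominant, and the reflection $\xl$ of $\wl$ is smaller than $\wl$.
\end{proof}

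\section{Weyl Resolutions}\label{sect:res}

A \emph{good filtration} is one whose factors are induced modules, and a \emph{Weyl filtration} is one whose factors are Weyl modules. If $P$ has a Weyl filtration and $Q$ has a good filtration then, by~\cite{jantz}, II, 4.13,
\begin{equation}\label{eq:orth}
\Ext^i(P,Q)=0\quad\text{for all }i>0.
\end{equation}

\begin{defn}
A \emph{Weyl resolution} of $M$ of length $a$ is an exact sequence
$$0\to P_a\xrightarrow{\partial_a}P_{a-1}\to\cdots\xrightarrow{\partial_1}P_0\to M\to0$$
in which every $P_i$ has a Weyl filtration. We regard $P$ as a complex with $P_i=0$ for $i<0$ and $i>a$, so that $\partial_0=0$. The least possible $a$ is $\wfd(M)$. The \emph{good filtration dimension} of $M$ is $\gfd(M)=\wfd(M^\circ)$.
\end{defn}

For $M\ne0$, the number $\wfd(M)$ is also the largest $i$ such that $\Ext^i\bigl(M,\nabla(\nu)\bigr)\ne0$ for some $\nu\in X^+$ (\cite{fripar}, proposition 3.4). The following lemma is standard.

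\begin{lem}\label{lem:tot}
Let $P$ and $P'$ be Weyl resolutions of $M$ and $N$. Then $\Ext^*(M,N^\circ)$ is the cohomology of the total complex of $\Hom\bigl(P_i,(P'_j)^\circ\bigr)$. In particular it vanishes in degrees greater than $\wfd(M)+\wfd(N)$.
\end{lem}
\begin{proof}
Map the right resolution $Q=(P')^\circ$ of $N^\circ$ to an injective resolution $I$ of $N^\circ$. We obtain maps
$$\Tot\Hom(P,Q)\to\Tot\Hom(P,I)\leftarrow\Hom(M,I).$$
The first is a quasi-isomorphism because each $Q^j$ is acyclic for each $\Hom(P_i,-)$, by~\eqref{eq:orth}. The second is one because each $\Hom(-,I^j)$ is exact.
\end{proof}

\section{Wall-Crossing Functors}\label{sect:trans}

Let $s\in\Sigma$. There is a weight $\mu\in\bar C\cap X$ whose stabiliser in $W_p$ is $\{1,s\}$ (\cite{jantz}, II, 6.3). Write $\Mod_\lambda$ and $\Mod_\mu$ for the categories of modules whose composition factors have highest weights in $W_p\cdot\lambda$ and $W_p\cdot\mu$ respectively. Jantzen's translation functors $T_\lambda^\mu\colon\Mod_\lambda\to\Mod_\mu$ and $T_\mu^\lambda\colon\Mod_\mu\to\Mod_\lambda$ are given by tensoring with a simple module and projecting onto a linkage class. In particular they commute with $^\circ$. We need the following facts about them.

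\begin{propn}[Jantzen]\label{propn:jantzen}
\noindent
\begin{enumerate}
\item[(i)] The functors $T_\lambda^\mu$ and $T_\mu^\lambda$ are exact, are adjoint to each other, and preserve the property of having a good filtration.
\item[(ii)] For $x\in W^+$ the module $T_\lambda^\mu\nabla(\xl)$ is $\nabla(x\cdot\mu)$ if $x\cdot\mu\in X^+$, and is zero otherwise.
\item[(iii)] Suppose $x,xs\in W^+$ and $\xl<\xsl$. Then $x\cdot\mu\in X^+$, we have $T_\lambda^\mu L(\xsl)=0$, and there is an exact sequence
$$0\to\nabla(\xl)\to T_\mu^\lambda\nabla(x\cdot\mu)\to\nabla(\xsl)\to0.$$
\end{enumerate}
\end{propn}
\begin{proof}
These are in~\cite{jantz}, II: see 7.6, 7.11 and 7.13 for (i) and (ii), and 7.15 and 7.19 for (iii).
\end{proof}

The \emph{wall-crossing functor} $\Theta_s=T_\mu^\lambda T_\lambda^\mu$ is therefore an exact functor from $\Mod_\lambda$ to itself. It preserves the property of having a good filtration and, by duality, that of having a Weyl filtration. Let $\eta\colon\mathrm{id}\to\Theta_s$ be the unit of the adjunction.

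\begin{lem}\label{lem:unit}
\noindent
\begin{enumerate}
\item[(i)] If $x,xs\in W^+$ and $\xl<\xsl$ then $\eta_{\nabla(\xl)}$ is injective with cokernel $\nabla(\xsl)$.
\item[(ii)] We have $f\eta_L=0$ for every homomorphism $f\colon\Theta_sL\to L$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Adjunction gives $\Hom\bigl(\nabla(\xl),\Theta_s\nabla(\xl)\bigr)\cong\End\nabla(x\cdot\mu)=k$, with the unit corresponding to the identity. So the unit is a non-zero multiple of the injection in proposition~\ref{propn:jantzen} (iii).

(ii) If $s$ is the reflection in a wall of the dominant chamber then $\mu\notin X^+$, and $\Theta_sL=0$. Otherwise $s\in W^+$ and $\lambda<s\cdot\lambda$. If $f\eta_L$ were non-zero it would be an automorphism of $L$. By (i) we would then have $\Theta_sL\cong L\oplus\nabla(s\cdot\lambda)$, which contains $L(s\cdot\lambda)$. But
\begin{equation*}
\Hom\bigl(L(s\cdot\lambda),\Theta_sL\bigr)\cong
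\Hom\bigl(T_\lambda^\mu L(s\cdot\lambda),T_\lambda^\mu L\bigr)=0.\qedhere
\end{equation*}
\end{proof}

\section{The Weyl Filtration Dimension for Regular Weights}\label{sect:wfd}

\begin{propn}\label{propn:res}
Let $w\in W^+$ and $a=l(w)$. Then $\nabla(\wl)$ has a Weyl resolution $P$ in $\Mod_\lambda$ of length $a$ such that $P_a=L$ and $f\partial_a=0$ for every homomorphism $f\colon P_{a-1}\to L$.
\end{propn}
\begin{proof}
For $w=1$ take $P_0=L$. Otherwise write $w=xs$ as in lemma~\ref{lem:descent}, and by induction let $(P',\partial')$ be such a resolution of $\nabla(\xl)$, of length $a-1$. Let $P$ be the mapping cone of the chain map $\eta\colon P'\to\Theta_sP'$, so that
$$P_i=\Theta_sP'_i\oplus P'_{i-1},\qquad
\partial(y,z)=\bigl((\Theta_s\partial')y+\eta z,\,-\partial'z\bigr).$$
Each $P_i$ lies in $\Mod_\lambda$ and has a Weyl filtration. Since $\Theta_s$ is exact, $P'$ and $\Theta_sP'$ have homology only in degree $0$, where $\eta$ induces $\eta_{\nabla(\xl)}$. By lemma~\ref{lem:unit} (i) and the long exact sequence of the cone, $P$ is a resolution of $\nabla(\wl)$. Its last term is $P_a=P'_{a-1}=L$, and its last map is
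$$\partial_a=(\eta_L,-\partial'_{a-1})\colon L\to\Theta_sL\oplus P'_{a-2}.$$
For any $f=(f_1,f_2)\colon\Theta_sL\oplus P'_{a-2}\to L$ we get $f\partial_a=f_1\eta_L-f_2\partial'_{a-1}$. The first term is zero by lemma~\ref{lem:unit} (ii), and the second is zero by induction.
\end{proof}

\begin{thm}\label{thm:main}
Let $\lambda\in C\cap X$ and $w\in W_p$ with $\wl\in X^+$. Then
$$\wfd\bigl(\nabla(\wl)\bigr)=\gfd\bigl(\Delta(\wl)\bigr)=l(w).$$
\end{thm}
\begin{proof}
Proposition~\ref{propn:res} gives a Weyl resolution $P$ of length $a=l(w)$. As $L=\nabla(\lambda)$, the complex $\Hom(P,L)$ computes $\Ext^*\bigl(\nabla(\wl),L\bigr)$, by~\eqref{eq:orth}. Its last term is $\Hom(L,L)=k$ and the map into that term is zero. So $\Ext^a\bigl(\nabla(\wl),L\bigr)\cong k$, and no shorter Weyl resolution can exist.
\end{proof}

The same resolutions give theorem 4.3 of~\cite{parker}.

\begin{thm}\label{thm:ext}
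For $w,v\in W^+$ we have
$$\Ext^{l(w)+l(v)}\bigl(\nabla(\wl),\Delta(\vl)\bigr)\cong k,$$
and the $\Ext$ groups of higher degree vanish.
\end{thm}
\begin{proof}
Let $P$ and $P'$ be the resolutions of proposition~\ref{propn:res} for $w$ and $v$, of lengths $a$ and $b$. The total complex of lemma~\ref{lem:tot} ends in degree $a+b$ with $\Hom(L,L)=k$. The coboundaries in this degree are spanned by the maps $f\partial_a$ with $f\colon P_{a-1}\to L$ and the duals of the maps $g\partial'_b$ with $g\colon P'_{b-1}\to L$. All of these are zero.
\end{proof}

To pass to simple modules we use the strong linkage principle (\cite{jantz}, II, 6.13, with 6.6). It implies that each composition factor of $Q_w=\nabla(\wl)/L(\wl)$ is some $L(y\cdot\lambda)$ with $y\in W^+$ and $l(y)<l(w)$.

\begin{cor}\label{cor:simple}
For $w,v\in W^+$ we have
$$\wfd\bigl(L(\wl)\bigr)=l(w)\quad\text{and}\quad
\Ext^{l(w)+l(v)}\bigl(L(\wl),L(\vl)\bigr)\cong k.$$
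\end{cor}
\begin{proof}
We prove the first statement by induction on $l(w)$. For $i\ge l(w)$ and $\nu\in X^+$ the induction hypothesis gives $\Ext^i\bigl(Q_w,\nabla(\nu)\bigr)=0$. Hence $\Ext^i\bigl(L(\wl),\nabla(\nu)\bigr)\cong\Ext^i\bigl(\nabla(\wl),\nabla(\nu)\bigr)$ for these $i$, and theorem~\ref{thm:main} applies.

Now put $c=l(w)+l(v)$. By lemma~\ref{lem:tot}, both $\Ext^i\bigl(Q_w,\Delta(\vl)\bigr)$ and $\Ext^i\bigl(L(\wl),Q_v^\circ\bigr)$ vanish for $i\ge c$. Therefore
\begin{equation*}
\Ext^c\bigl(L(\wl),L(\vl)\bigr)\cong\Ext^c\bigl(L(\wl),\Delta(\vl)\bigr)
\cong\Ext^c\bigl(\nabla(\wl),\Delta(\vl)\bigr),
\end{equation*}
which is $k$ by theorem~\ref{thm:ext}.
\end{proof}

\begin{rem}\label{rem:cover}
The hypothesis on the derived group can be removed. Any connected reductive $G$ is the quotient of a group $\tilde G$ satisfying it by a central diagonalisable subgroup scheme $Z$. The category of $\tilde G$-modules splits according to the characters of $Z$, and the $G$-modules form one summand. So the induced modules, $\Ext$ groups and filtration dimensions for $G$ are the same as for $\tilde G$.
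\end{rem}

\section{The Global Dimension of the Schur Algebra}\label{sect:schur}

Take $G=\GL_n(k)$, with natural module $E$. The modules for the Schur algebra $S(n,r)$ are the polynomial $G$-modules of degree $r$. This algebra has finite global dimension, and $\Ext$ groups and Weyl filtration dimensions are the same over it as over $G$ (see~\cite{donkin}, section 2.2). Let $\wfd\bigl(S(n,r)\bigr)$ be the largest Weyl filtration dimension of an $S(n,r)$-module. We recover theorems 5.8 and 5.9 of~\cite{parker} by a condensed form of the argument given there.

\begin{thm}\label{thm:schur}
Suppose that $p>n$, or that $p=n$ and $p$ divides $r$. Put $m=\lfloor r/p\rfloor$. Then $\wfd\bigl(S(n,r)\bigr)=(n-1)m$, and $S(n,r)$ has global dimension $2(n-1)m$.
\end{thm}
\begin{proof}
A tensor product of modules with Weyl filtrations has a Weyl filtration (\cite{jantz}, II, 4.21). Tensoring resolutions gives $\wfd(M\otimes N)\le\wfd(M)+\wfd(N)$.

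We claim that $\wfd(S^jE)\le(n-1)\lfloor j/p\rfloor$. This is clear for $j=0$, and we use induction on $j$. If $p\nmid j$ then $S^jE$ is a summand of $E\otimes S^{j-1}E$, and the claim follows. If $p\mid j$ then the Koszul complex is a resolution of $S^jE$ of length at most $n-1$, with terms $\bigwedge^iE\otimes S^{j-i}E$ for $1\le i\le\min(n,j)$. The exterior powers are Weyl modules, so these terms have $\wfd$ at most $(n-1)(j/p-1)$. This proves the claim.

Choose an $S(n,r)$-module $M\ne0$ for which $d=\wfd(M)$ is maximal. It embeds in a direct sum $I$ of copies of the coefficient coalgebra $S^r(E^{\oplus n})$. This is a sum of modules $S^{j_1}E\otimes\cdots\otimes S^{j_n}E$ with $\sum j_i=r$, so $\wfd(I)\le(n-1)m$. By maximality $\Ext^{d+1}\bigl(I/M,\nabla(\nu)\bigr)=0$ for all $\nu$, so $\Ext^d\bigl(I,\nabla(\nu)\bigr)$ maps onto $\Ext^d\bigl(M,\nabla(\nu)\bigr)$. Thus $d\le(n-1)m$, and the global dimension is at most $2(n-1)m$ by lemma~\ref{lem:tot}.

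Finally let $\nu_0$ be the partition of $r-mp$ into $n$ non-negative parts which differ by at most one. Our hypotheses give $\nu_0\in C$. Hence $\nu=\nu_0+(mp,0,\ldots,0)$ is regular and is separated from $C$ by exactly $(n-1)m$ hyperplanes. Theorems~\ref{thm:main} and~\ref{thm:ext}, applied to $\nabla(\nu)$ and $\Delta(\nu)$, show that both bounds are attained.
\end{proof}

\section{Category $\OO$}\label{sect:O}

Section~\ref{sect:wfd} depends on $G$ only through the facts quoted there and in sections~\ref{sect:prelim}--\ref{sect:trans}. It therefore applies wherever those facts are available, for instance to quantum groups at a root of unity for which the analogue of proposition~\ref{propn:jantzen} holds (compare~\cite{parker}, section 6). We spell out the case of category $\OO$ for a complex semisimple Lie algebra. Here the argument of~\cite{parker} for weights on a wall breaks down, as is noted in section 7 of that paper.

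Let $\lambda$ be a regular integral antidominant weight. Replace both $W_p$ and $W^+$ by the Weyl group $W$, and $X^+$ by the set of all integral weights. For a simple reflection $s$ take $\mu$ integral and antidominant with stabiliser $\{1,s\}$. Let $\Delta(\nu)$ be the Verma module and $\nabla(\nu)$ its dual. Then $L=\Delta(\lambda)$ is simple, and lemma~\ref{lem:descent} holds because $\lambda$ is antidominant. The other facts are in~\cite{humph}: section 6.12 gives~\eqref{eq:orth}, chapter 7 gives proposition~\ref{propn:jantzen}, and sections 5.1 and 5.2 give strong linkage. In lemma~\ref{lem:unit} (ii) only the second case occurs.

So theorems~\ref{thm:main} and~\ref{thm:ext} and corollary~\ref{cor:simple} hold in $\OO$, with the same proofs. If $w_0$ is the longest element of $W$ and $\lambda'=w_0\cdot\lambda$ is the dominant weight in the orbit, the corollary reads
$$\Ext_\OO^{2l(w_0)-l(w)-l(v)}\bigl(L(w\cdot\lambda'),L(v\cdot\lambda')\bigr)\cong\C
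\qquad(w,v\in W).$$
This is the formula suggested at the end of~\cite{parker}. It can also be obtained from Kazhdan--Lusztig theory and Koszul duality~\cite{bgs}, neither of which is needed here.

\end{document}
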